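\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\spn}{\operatorname{spn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Af}{{\mathbb A_f}}
\newcommand{\e}{{\epsilon}}

\begin{document}
\title[Strongly $s$-regular ternary quadratic forms]{Strongly $s$-regular ternary quadratic forms with arbitrary least represented square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E12, 11E20}
\keywords{Ternary quadratic forms, representations of squares, Kneser neighbors}

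\begin{abstract}
Let $f$ be a strongly $s$-regular ternary quadratic form, and let $m^2$ be the least positive square that it represents. Kim and Oh showed that for each $m$ there are finitely many such forms up to equivalence. We prove that $df\le 1200m^4$, and that equality is attained exactly when $m$ is prime to $10$. The number of forms is $m^{2+o(1)}$, and its sum over $m\le X$ is asymptotic to $cX^3/\sqrt{\log X}$. We also describe the strongly $s$-regular forms for all $m$ at once. Each of them is built from $2^t$ forms in a base genus representing one, where $t$ is at most the number of prime factors of $m$. The largest discriminant of a base genus for given $t$ is $4^{t+o(t)}$, so that infinitely many base genera occur. We determine which genera occur, by a finite test.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=\sum_{i,j}a_{ij}x_ix_j$, with $a_{ij}=a_{ji}$, be a positive definite ternary quadratic form whose values on $\z^3$ generate $\z$. Its discriminant is $df=\det(a_{ij})\in\frac14\z$, and $r(n,f)$ is the number of integral solutions of $f=n$. We consider only forms that represent a nonzero square, and we write $m_s(f)$ for the least positive integer whose square is represented by $f$.

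Factor a positive integer $n$ as $n_1n_2$, where all prime factors of $n_1$ divide $8df$ and $n_2$ is prime to $8df$. Following Kim and Oh \cite{ko2}, we call $f$ \emph{strongly $s$-regular} if for every $n$
\begin{equation}\label{def}
r(n^2,f)=r(n_1^2,f)\prod_{p^{\lambda}\| n_2}\left(\frac{p^{\lambda+1}-1}{p-1}-\left(\frac{-df}{p}\right)\frac{p^{\lambda}-1}{p-1}\right).
\end{equation}
By the Minkowski--Siegel formula, the genus average $r(n^2,\gen(f))$ always satisfies this identity.

Cooper and Lam \cite{cl} conjectured \eqref{def} for a list of diagonal forms, and their conjecture was settled in \cite{ko1}. In \cite{ko2}, Kim and Oh proved that the number $N(m)$ of classes of strongly $s$-regular ternary forms with $m_s(f)=m$ is finite, and that $N(1)=207$. From their list they deduced that a form representing one is strongly $s$-regular if and only if $r(n^2,f)=r(n^2,\gen(f))$ for all $n$. The finiteness theorem was extended to rank four in \cite{k}, and to every fixed rank in \cite{ko3}. All of these results keep $m$ fixed, and the bounds for the discriminant of a ternary form that come out of the proofs are at least of size $m^6$.

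In this article we let $m$ vary. We prove that every strongly $s$-regular ternary form satisfies
$$
df\le 1200\,m_s(f)^4,
$$
and that the bound is attained with $m_s(f)=m$ if and only if $(m,10)=1$ (Theorem~\ref{sharp}). We also prove that
$$
N(m)=m^{2+o(1)}\qquad\text{and}\qquad \sum_{m\le X}N(m)\sim \frac{cX^3}{\sqrt{\log X}}
$$
for a constant $c>0$ (Theorems \ref{count} and \ref{average}).

These results rest on a structure theorem. To any form $f$ we attach $2^t$ forms, its \emph{vertices}, which lie in a single genus representing one, its \emph{base genus}. Here $t$ is at most the number of odd prime factors of $m_s(f)$. The form $f$ is strongly $s$-regular if and only if every square has the same average number of representations by the vertices as by the base genus (Theorem~\ref{vertex}). One might hope that the base genera of all strongly $s$-regular forms make up a finite list. We show that this is false. The list is finite for each $t$, but its largest discriminant $b(t)$ satisfies
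$$
4^{t+1}\le b(t)\le 4^{t+o(t)}
$$
(Theorem~\ref{growth}). Finally we characterize the genera that occur (Theorem~\ref{base}). If $27\nmid 4d\G$, a genus $\G$ representing one occurs if and only if its average on squares is a combination, with coefficients in $\z[\frac12]$ of sum one, of the representation numbers of its classes. In general there is one more condition, on spinor genera. This is a finite test for each genus. We do not obtain a list in closed form; such a list would have an entry for every Fermat prime and every Mersenne prime (Corollary~\ref{fermat}).

The reduction in Section 2 is a variant of the reduction to terminal lattices by Watson transformations in \cite{ko2}. The use of a large prime to link two classes comes from \cite{hjs}, and was applied to squares in \cite{ko1,ko2}. We need it in a quantitative form, the equidistribution of neighbors \cite{ch}. The tables of \cite{ko2}, which were found by computer, are needed only for the case $t=0$ of Theorem~\ref{sharp}.

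From now on we use the language of lattices. A \emph{lattice} is a $\z$-lattice $L$ with norm $\mathfrak n(L)=\z$ on a positive definite ternary space $(V,Q)$ over $\q$ that represents $1$. We have $B(x,x)=Q(x)$, and $dL$ is the determinant of $B$ on $L$. We write $[a,b,c]$ for $ax^2+bxy+cy^2$, and $\Delta_p$ for a nonsquare unit of $\z_p$ when $p$ is odd. The \emph{weight} $\mu(L)$ of a class in its genus $\G$ is proportional to $1/o(L)$, where $o(L)=|O(L)|$, and the weights have sum one. Thus
\begin{equation}\label{adelic}
r(n,\G)=\sum_{[M]\in\G}\mu(M)r(n,M)=\int_{O(V)\backslash O(V_\Af)}r(n,gL)\,dg,
\end{equation}
where $\Af$ is the ring of finite ad\`eles and $dg$ is the invariant probability measure. We let $m(L)$ be the least positive integer whose square is represented by $\gen(L)$, and $\omega(n)$ the number of prime factors of $n$. Otherwise our notation is that of \cite{ki,om}.

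\section{Strongly $s$-regular ternary lattices and their vertices}

We first recall some standard facts. Let $\G=\gen(L)$ and let $\theta$ be the spinor norm. The elementary abelian $2$-group
$$
\Sigma=\Sigma(\G)=\mathbb A_f^\times\big/\q_{>0}\prod_p\theta(O^+(L_p))
$$
acts simply transitively on the spinor genera in $\G$, and each of them has total weight $1/|\Sigma|$. For a prime $p\nmid 8dL$, let $\sigma_p\in\Sigma$ be the class of the id\`ele equal to $p$ at $p$ and to $1$ elsewhere. The map $p\mapsto\sigma_p$ is induced by a surjective homomorphism $(\z/32dL\,\z)^\times\to\Sigma$.

For such a prime, a \emph{$p$-neighbor} of $L$ is a lattice $L'$ on $V$ such that $L\cap L'$ has index $p$ in both. We write $L'\sim_pL$. There are $p+1$ of them, and they lie in the spinor genus $\sigma_p\spn(L)$. Eichler's relation (see \cite[Section 2]{ko1}) reads
\begin{equation}\label{hecke}
\sum_{L'\sim_pL}r(n,L')=r(p^2n,L)+\left(\frac{-n\,dL}{p}\right)r(n,L)+p\,r(n/p^2,L).
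\end{equation}
The neighbors are equidistributed: for any function $F$ on the classes of $\G$,
\begin{equation}\label{equi}
\frac1{p+1}\sum_{L'\sim_pL}F(L')=|\Sigma|\sum_{[M]\in\sigma_p\spn(L)}\mu(M)F(M)+o(1)\qquad(p\to\infty).
\end{equation}
See \cite[Theorem 5.9]{ch} for arbitrary rank. In rank three, \eqref{equi} holds because the Jacquet--Langlands correspondence \cite{jl} and Deligne's bound \cite{de} show that the neighbor operator has norm at most $2\sqrt p$ on the orthogonal complement of the functions that are constant on spinor genera.

The following proposition is \cite[Theorem 4.9]{ko2} when $L$ represents one.

\begin{prop}\label{criterion}
A lattice $L$ is strongly $s$-regular if and only if $r(n^2,L)=r(n^2,\gen(L))$ for all $n\ge1$. In that case $m_s(L)=m(L)$.
\end{prop}

\begin{proof}
The genus average satisfies \eqref{def}. So the condition is sufficient, and for its necessity we may assume that all prime factors of $n$ divide $8dL$. If $L$ is strongly $s$-regular, then \eqref{def} and \eqref{hecke} give
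$$
r(n^2,L)=\frac1{p+1}\sum_{L'\sim_pL}r(n^2,L')\qquad(p\nmid 8dL).
$$
Let $p\to\infty$ with $\sigma_p$ fixed. By \eqref{equi}, $r(n^2,L)$ is the weighted average of $r(n^2,\cdot)$ over $\sigma_p\spn(L)$. Every spinor genus arises in this way, so $r(n^2,L)$ is also the average over the genus.
\end{proof}

Call a prime $p$ \emph{removable} for $L$ if $L_p$ does not represent $1$, unless $p$ is odd and $L_p\simeq\langle\Delta_p,p,-p\rangle$. A lattice without removable primes is \emph{terminal}.

\begin{lem}\label{step}
If $p$ is removable for $L$, then
$$
\rho_p(L)=\{x\in p^{-1}L: Q(x)\in\z\}
$$
is a lattice that contains $L$ with index $p$ or $p^2$. Moreover $m(L)=p\,m(\rho_p(L))$, and $L$ is strongly $s$-regular if and only if $\rho_p(L)$ is.
\end{lem}

\begin{proof}
Let $p$ be odd. Then $L_p\simeq\langle\Delta_p,p^a\e_1,p^b\e_2\rangle$ with units $\e_i$ and $1\le a\le b$. If $a=b=1$, then $\langle\e_1,\e_2\rangle$ is anisotropic because $p$ is removable. Every value of $V_p$ of even order is then a nonsquare, contrary to our assumption on $V$. So $b\ge2$. If $a=1$, we obtain $\rho_p(L)_p$ by dividing the last basis vector by $p$. If $a\ge2$, we obtain it by dividing the last two by $p$.

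Let $p=2$. Both $[0,1,0]$ and $[1,1,1]$ represent $1$, so $L_2$ has scale $\z_2$. Hence $E=\{x\in L_2:Q(x)\in2\z_2\}$ is a sublattice of index $2$. Suppose that $B(E,E)=\z_2$. Then $L_2\simeq P\perp\langle\e\rangle$, where $\e$ is a unit and $P$ is $[0,2,0]$ or $[2,2,2]$. Since $P$ does not represent $1-\e$ and $\e$ is not a square, we have $P\simeq[2,2,2]$ and $\e\equiv5\pmod8$. Now $\langle1,-\e\rangle$ and $P$ are anisotropic, and their nonzero values have even and odd order respectively. So $V_2$ does not represent $1$, a contradiction. Therefore $B(E,E)\subset2\z_2$, and $\frac12Q \bmod 2$ is additive on $E$. Its kernel is $2\rho_2(L)_2$, which has index $2$ or $4$ in $L_2$. This proves the first assertion.

We have $r(n^2,L)=0$ for $p\nmid n$, and $r(p^2n^2,L)=r(n^2,\rho_p(L))$ for all $n$. Since $\rho_p$ commutes with $O(V_\Af)$, the same equalities hold for the genus averages by \eqref{adelic}. The remaining assertions follow from this and Proposition~\ref{criterion}.
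\end{proof}

The operation $\rho_p$ changes $L$ only at $p$. Applying these operations as long as possible, we reach a well-defined terminal lattice $T=T(L)\supset L$. Put $m=m(L)$ and $e=m(T)$. Then $e$ is the product of the odd primes $p$ with $T_p\simeq\langle\Delta_p,p,-p\rangle$, and
\begin{equation}\label{index}
e\mid m,\qquad (m/e)T\subset L,\qquad [T:L]\le (m/e)^2.
\end{equation}
For $p\mid e$, choose a basis $v,x,y$ of $T_p$ such that
\begin{equation}\label{basis}
Q(av+bx+cy)=\Delta_pa^2+pbc.
\end{equation}
Exactly two $\z_p$-lattices of norm $\z_p$ contain $T_p$ properly, namely $T_p+\z_pp^{-1}x$ and $T_p+\z_pp^{-1}y$. They are unimodular, and their intersection is $T_p$.

\begin{defn}
Put $t(L)=\omega(e)$. The \emph{vertices} of $L$ are the $2^{t(L)}$ lattices that contain $T(L)$ with index $e$. They lie in one genus, which represents $1$. We call it the \emph{base genus} of $L$.
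\end{defn}

Call $p$ \emph{inert} for a genus $\G$ if $p\nmid 8d\G$ and $\left(\frac{-d\G}{p}\right)=-1$. The intersection of a lattice $M$ with a $p$-neighbor is isometric over $\z_p$ to $\langle-dM,p,-p\rangle$. So this intersection has the form \eqref{basis} at $p$ if and only if $p$ is inert for $\gen(M)$. In particular, all primes dividing $e$ are inert for the base genus.

\begin{thm}\label{vertex}
Let $L$ be a lattice with base genus $\G$ and vertices $M_1,\dots,M_{2^t}$. Then $L$ is strongly $s$-regular if and only if
\begin{equation}\label{design}
\sum_{i=1}^{2^t}r(n^2,M_i)=2^t\,r(n^2,\G)\qquad\text{for all }n\ge1.
\end{equation}
In that case $2^t\,r(1,\G)$ is a positive even integer.
\end{thm}

\begin{proof}
By Lemma~\ref{step} we may assume that $L=T$ is terminal. Let $p\mid e$, and let $z=av+bx+cy\in V_p$ satisfy $Q(z)\in\z_p$. If $pz\in T_p$, then \eqref{basis} shows first that $a\in\z_p$, and then that $b$ or $c$ lies in $\z_p$. Hence the number of unimodular lattices containing both $T_p$ and $z$ is $\mathbf 1_{T_p}(z)+\mathbf 1_{T_p}(pz)$. (This is the inclusion--exclusion of \cite[Proposition 4.1]{jlo} and \cite[Remark 2.8]{ko2}.) Multiplying over $p\mid e$ and summing over the vectors of norm $n^2$ in $e^{-1}T$, we get
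$$
\sum_{k\mid e}r(k^2n^2,T)=\sum_ir(n^2,M_i).
$$
By \eqref{adelic} the same identity holds for the genus averages. So, with $\delta(n)=r(n^2,T)-r(n^2,\gen(T))$,
$$
\sum_{k\mid e}\delta(kn)=\sum_ir(n^2,M_i)-2^t\,r(n^2,\G).
$$
If $\delta=0$, then \eqref{design} holds. Conversely, \eqref{design} expresses $\delta(en)$ through values of $\delta$ at smaller integers. Since $\delta$ vanishes outside the multiples of $e$, induction gives $\delta=0$. Now apply Proposition~\ref{criterion}. The last assertion is the case $n=1$ of \eqref{design}.
\end{proof}

\begin{lem}\label{sub}
Let $M$ be a strongly $s$-regular lattice of scale $\z$ that represents $1$, and let $m\ge1$. Let $v\in M$ be such that $Q(v)$ is a quadratic nonresidue modulo every odd prime dividing $m$, and $Q(v)\equiv3\pmod4$ if $m$ is even. Then $L=\z v+mM$ is strongly $s$-regular, with $T(L)=M$, $m_s(L)=m$ and $dL=m^4dM$.
\end{lem}

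\begin{proof}
If $p^j\|m$ with $j\ge1$, then $M_p=\z_pv\perp W$ and $L_p=\z_pv\perp p^jW$ for some $W$. So $p$ is removable, and $\rho_p$ lowers $j$ by one. Apply Lemma~\ref{step}.
\end{proof}

\section{Discriminants of strongly $s$-regular ternary lattices}

In this section $\G=\gen(M)$ is a genus representing $1$. We put $D=4d\G$ and $D_p=p^{\ord_pD}$. Let $\chi$ be the quadratic character of $\q(\sqrt{-D})$, let $k$ be its conductor, and let $\psi$ be the product of $\chi$ with the principal character modulo $30$. Let
$$
\alpha_p=\lim_{j\to\infty}p^{-2j}\,\#\{x\in M/p^jM:Q(x)\equiv1\ (\mathrm{mod}\ p^j)\}.
$$
For odd $p$, Hensel's lemma gives
\begin{equation}\label{odd}
\alpha_p=1+\frac{\chi(p)}p,\qquad \alpha_p=1\pm\frac1p\qquad\text{or}\qquad\alpha_p=2,
\end{equation}
according as the unimodular component of $M_p$ has rank $3$, $2$ or $1$. In the last case $p^2\mid D$. The Minkowski--Siegel formula $r(1,\G)=4\pi D^{-1/2}\prod_p\alpha_p$ can be written as
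\begin{equation}\label{siegel}
r(1,\G)=\frac{24}{\pi}\cdot\frac{L(1,\psi)}{\sqrt D}\prod_p\beta_p,\qquad
\beta_p=\alpha_p\,\frac{1-\psi(p)/p}{1-p^{-2}},
\end{equation}
and $\beta_p=1$ for $p\nmid 30D$.

\begin{lem}\label{two}
We have $\alpha_2\le4$ and $\alpha_2\le 2D_2^{1/6}$. If $k$ is even, then $\alpha_2\le2^{2/3}D_2^{1/6}$.
\end{lem}

\begin{proof}
The units congruent to $1$ modulo $8$ are squares. So $\alpha_2$ is $8$ times the probability that $Q\equiv1\pmod8$ on $M_2$. All residues below are taken modulo $8$.

Suppose that $M_2$ has scale $\frac12\z_2$. Then $Q=P(x,y)+cz^2$, where $P$ is $x^2+xy+y^2$ or $xy$. The first form takes each residue with probability at most $\frac3{16}$. The second takes an odd residue with probability $\frac1{16}$, and any residue with probability at most $\frac5{16}$. Since $1-cz^2$ is odd for even $z$, we get $\alpha_2\le\frac32<2^{2/3}$ in both cases.

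Otherwise $M_2\simeq\langle1\rangle\perp W$ has scale $\z_2$ and $D_2\ge4$. All three bounds hold if $\alpha_2\le2$. Suppose that $\mathfrak n(W)=\z_2$, so that $Q=x^2+\e y^2+cz^2$ for a unit $\e$. If $\e\equiv1\pmod4$, then $x^2+\e y^2$ takes each residue with probability at most $\frac14$. If $\e\equiv3\pmod 4$, it takes an odd residue with probability $\frac18$, and any residue with probability at most $\frac38$. As before, $\alpha_2\le2$.

It remains to treat $Q=x^2+2^jg(y,z)$, where $j\ge1$ and $g=[a,b,c]$ is primitive. Then $\alpha_2$ is $4$ times the probability that $8\mid2^jg$, and $D_2\ge4^j$. If $k$ is even, then $b$ is even, so that $D_2\ge4^{j+1}$. We may assume that $a$ is odd.

If $j=1$, then $g\equiv0\pmod4$ has at most two solutions $y$ modulo $4$ for each $z$, so $\alpha_2\le2$. If $j=2$, then $\alpha_2\le3<2\cdot16^{1/6}$, and $\alpha_2=2$ when $b$ is even. If $j\ge3$, then $\alpha_2=4=2\cdot64^{1/6}=2^{2/3}\cdot256^{1/6}$.
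\end{proof}

Put $u_2=4$ if $k$ is even, $u_p=p-1$ if $p\ge7$ divides $k$, and $u_p=1$ in all other cases. Let $u=\prod_pu_p$.

\begin{lem}\label{Lvalue}
We have $L(1,\psi)\le1.351+\frac4{15}\log u\le1.42\,u^{1/7}$.
\end{lem}

\begin{proof}
The character $\psi$ is nonprincipal modulo $\operatorname{lcm}(k,30)$, and $\varphi(\operatorname{lcm}(k,30))\le8u$. So its partial sums are at most $4u$. Each interval $(15j,15j+15]$ contains four integers prime to $30$. Hence $\sum_{n\le x}\psi(n)$ is at most the number of $n\le\min(x,15u)$ prime to $30$, and partial summation gives
$$
L(1,\psi)\le H(u):=\sum_{n\le15u,\ (n,30)=1}\frac1n.
$$
For $u=1,2,3,4$, the sum $H(u)$ is less than $1.311$, $1.501$, $1.608$, $1.685$ respectively. For $u>4$,
$$
H(u)\le1.685+\frac4{15}\sum_{j=4}^{u-1}\frac1j\le1.685+\frac4{15}\log\frac{2u}7.
$$
This gives the first inequality. The function $(1.351+\frac4{15}y)\exp(-y/7)$ is largest when $1.351+\frac4{15}y=\frac{28}{15}$, and its value there is less than $1.417$. This gives the second.
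\end{proof}

\begin{prop}\label{basebound}
Let $L$ be a strongly $s$-regular lattice with base genus $\G$, and put $t=t(L)$ and $e=m(T(L))$.
\begin{itemize}
\item[(i)] For every $\e>0$ we have $d\G\ll_\e4^{(1+\e)t}$, with an effective constant.
\item[(ii)] If $t\ge1$, then $d\G<1200\,e^2$.
\end{itemize}
\end{prop}

\begin{proof}
By Theorem~\ref{vertex} we have $2^t\,r(1,\G)\ge2$. The factors $\beta_p$ are bounded and $L(1,\psi)\ll\log2D$. So \eqref{siegel} gives $r(1,\G)\ll_\e D^{-1/2+\e}$, and (i) follows.

For (ii), suppose that $D\ge4800e^2$, so that $\sqrt D\ge4800^{1/3}e^{2/3}D^{1/6}$. Put $\gamma_p=\beta_pu_p^{1/7}D_p^{-1/6}$. Since $24/(\pi\,4800^{1/3})<0.453$, formula \eqref{siegel} and Lemma~\ref{Lvalue} give
\begin{equation}\label{product}
2\le2^t\,r(1,\G)\le0.453\cdot1.42\prod_{p\mid e}\frac2{p^{2/3}}\prod_p\gamma_p.
\end{equation}
By Lemma~\ref{two},
$$
\gamma_2\le\tfrac43\max(2,\,2^{2/3}4^{1/7})=\tfrac83.
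$$
For $p=3,5$, \eqref{odd} gives
$$
\gamma_p\le\max\left(\frac p{p-1},\frac{2p^{5/3}}{p^2-1}\right),\qquad\text{so}\qquad\gamma_3\le1.561,\quad\gamma_5\le1.25.
$$
Let $p\ge7$. If $p\nmid D$, then $\gamma_p=1$. If $p\mid D$ and $p\nmid k$, then $p^2\mid D$ and $\gamma_p\le2p^{2/3}/(p-1)$. This is less than $1.22$ for $p=7$, and less than $1$ for $p\ge11$. If $p\mid k$, then $\ord_pD$ is odd, and
$$
\gamma_p\le(p-1)^{1/7}\max\left(\frac{p^{5/6}}{p-1},\frac{2p^{3/2}}{p^2-1}\right)=\frac{p^{5/6}}{(p-1)^{6/7}}.
$$
The right side is decreasing in $p$, and is less than $1.09$, $1.03$, $1.009$, $1$ for $p=7,11,13,17$ respectively. Therefore $\gamma_7\le1.22$ and $\prod_{p\ge11}\gamma_p\le1.04$.

Let $q$ be the least prime factor of $e$. Every factor $2p^{-2/3}$ in \eqref{product} is less than $1$, and we keep only the one at $q$. Since $q$ is inert, $\gamma_q$ equals $\frac34$, $\frac56$, $1$ for $q=3,5,7$ respectively. Hence
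$$
\frac{2}{q^{2/3}}\,\gamma_3\gamma_5\gamma_7\le
\begin{cases}
0.962\cdot\frac34\cdot1.25\cdot1.22&\text{if }q=3,\\
0.684\cdot1.561\cdot\frac56\cdot1.22&\text{if }q=5,\\
0.547\cdot1.561\cdot1.25&\text{if }q=7,\\
0.405\cdot1.561\cdot1.25\cdot1.22&\text{if }q\ge11.
\end{cases}
$$
Each of these numbers is less than $1.11$. So the right side of \eqref{product} is at most
$$
0.453\cdot1.42\cdot\tfrac83\cdot1.11\cdot1.04<1.99,
$$
a contradiction.
\end{proof}

\begin{thm}\label{sharp}
Every strongly $s$-regular ternary lattice $L$ satisfies
$$
dL\le1200\,m_s(L)^4.
$$
There is such a lattice with $m_s(L)=m$ and $dL=1200m^4$ if and only if $(m,10)=1$.
\end{thm}

\begin{proof}
Put $m=m_s(L)$, $T=T(L)$ and $e=m(T)$, and let $\G$ be the base genus. Since $dT=e^2d\G$, \eqref{index} gives
$$
dL\le(m/e)^4dT=m^4\,d\G/e^2.
$$
If $e>1$, this is less than $1200m^4$ by Proposition~\ref{basebound}. If $e=1$, then $T$ is strongly $s$-regular and represents $1$. By \cite[Theorem 3.2]{ko2}, these are exactly the $207$ lattices in Tables 1 and 2 of that paper. One of them is
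$$
L_0=\langle1\rangle\perp[40,40,40],
$$
of discriminant $1200$, and all the others have smaller discriminant. This proves the bound.

Equality forces $T\simeq L_0$. For $p=2$ and $p=5$, every unit represented by $(L_0)_p$ is a square. So $L_p$ represents $1$ for these primes, and $(m,10)=1$. Conversely, $L_0$ represents a nonresidue modulo every prime other than $2$ and $5$. If $(m,10)=1$, Lemma~\ref{sub} with $M=L_0$ therefore gives a lattice for which equality holds.
\end{proof}

\section{The number of strongly $s$-regular ternary lattices}

The number of sublattices of $\z_p^3$ with elementary divisors $p^a\mid p^b\mid p^c$ is at most $(1+p^{-1})(1+p^{-1}+p^{-2})p^{2(c-a)}$. Hence
\begin{equation}\label{subgroups}
(\z/p^j\z)^3\text{ has at most }3(j+1)^3p^{2j}\text{ subgroups}.
\end{equation}
By reduction theory, the number of classes of lattices of discriminant at most $Y$ is bounded by a polynomial in $Y$. So Proposition~\ref{basebound}(i) gives an absolute constant $C$ with the following property:
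\begin{equation}\label{few}
\parbox{0.8\textwidth}{the vertices of all strongly $s$-regular lattices $L$ with $t(L)\le t$ lie in at most $C^{t+1}$ classes.}
\end{equation}

\begin{thm}\label{count}
For every $\e>0$ and all $m\ge1$,
$$
\frac{m^2}{24\cdot4^{\omega(m)}}\le N(m)\ll_\e m^{2+\e}.
$$
\end{thm}

\begin{proof}
If $m_s(L)=m$ and $M$ is a vertex of $L$, then $mM\subset L\subset M$ by \eqref{index}, and $t(L)\le\omega(m)$. The upper bound follows from \eqref{subgroups}, \eqref{few} and the divisor bound.

For the lower bound, apply Lemma~\ref{sub} to $M=\langle1,1,1\rangle$. Let $p^j\|m$ with $j\ge1$. The number of choices for the cyclic group generated by $v$ in $M/p^jM$ is $\frac12p^{2j-1}\bigl(p-\bigl(\frac{-1}p\bigr)\bigr)$ for odd $p$, and $4^{j-1}$ for $p=2$. So we get at least $m^2/4^{\omega(m)}$ lattices. An isometry between two of them preserves $T(L)=M$, and $O(M)/\{\pm1\}$ has order $24$.
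\end{proof}

\begin{thm}\label{average}
There is a constant $c>0$ such that $\sum_{m\le X}N(m)\sim cX^3/\sqrt{\log X}$ as $X\to\infty$.
\end{thm}

\begin{proof}
Fix a terminal strongly $s$-regular lattice $T$, and put $e=m(T)$. Let $a_T(n)$ be the number of lattices $L$ with $T(L)=T$ and $m(L)=en$. These lattices are strongly $s$-regular and contain $nT$. The conditions are local, so $a_T$ is multiplicative, and $a_T(p^j)$ is bounded by \eqref{subgroups}. Let $p\nmid8dT$ and $j\ge1$. By the description of $\rho_p$ in the proof of Lemma~\ref{step}, the lattices counted by $a_T(p^j)$ are the $\z v+p^jT$ with $Q(v)$ a nonresidue modulo $p$. Thus
$$
a_T(p^j)=\frac{p^{2j}}2\left(1-\frac1p\left(\frac{-dT}p\right)\right).
$$
Comparing Euler products, we find that
$$
\sum_n\frac{a_T(n)}{n^{z+2}}=\zeta(z)^{1/2}\sum_n\frac{g_T(n)}{n^z},
$$
where $\sum g_T(n)/n>0$ and $\sum|g_T(n)|n^{-3/4}\le C_1^{\omega(8dT)}$ for an absolute constant $C_1$. The last quantity is $O_\e(e^\e)$, since $dT\le1200e^4$. The sum of the coefficients of $\zeta(z)^{1/2}$ up to $Y$ is asymptotic to $Y/\sqrt{\pi\log Y}$ (see \cite[Chapter II.5]{te}). By convolution and partial summation there is $c_T>0$ such that
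\begin{equation}\label{aT}
\sum_{n\le Y}a_T(n)\sim\frac{c_TY^3}{\sqrt{\log Y}},\qquad
\sum_{n\le Y}a_T(n)\ll_\e\frac{e^\e\,Y^3}{\sqrt{\log2Y}}\quad(Y\ge1),
\end{equation}
and the second bound is uniform in $T$.

The isometry classes of these lattices are their orbits under $O(T)$. A lattice whose stabilizer is larger than $\{\pm1\}$ is fixed by a rotation of $T$ of order $2$ or $3$. For a given rotation, the number of fixed lattices is multiplicative in $n$. It is at most $2p^j$ for $n=p^j$ with $p\nmid24dT$, because $v$ must be an eigenvector modulo $p^j$. Using \eqref{subgroups} at the other primes, we see that its Dirichlet series converges at $5/2$. So only $O_T(Y^{5/2})$ lattices with $n\le Y$ have a larger stabilizer. The number $N_T(Y)$ of classes with $n\le Y$ therefore satisfies
$$
N_T(Y)\sim\frac{2c_T}{o(T)}\cdot\frac{Y^3}{\sqrt{\log Y}}.
$$

Now $\sum_{m\le X}N(m)=\sum_{[T]}N_T(X/m(T))$. By \eqref{aT}, a term with $m(T)=e$ is $O_\e(e^{-3+\e}X^3/\sqrt{\log X})$. The lattice $T$ is determined by one vertex and one $p$-neighbor of that vertex for each $p\mid e$. So by \eqref{few} there are $O_\e(e^{1+\e})$ classes $[T]$ with $m(T)=e$. Dominated convergence gives the theorem, with $c=\sum_{[T]}2c_T/(o(T)m(T)^3)$.
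\end{proof}

\section{Base genera of strongly $s$-regular ternary lattices}

Let $\G$ be a genus representing $1$, and let $\Sigma=\Sigma(\G)$. We say that $\G$ \emph{occurs} if it is the base genus of a strongly $s$-regular lattice. The classes $\sigma_p$ of the inert primes generate $\Sigma$, because a group is generated by the complement of any subgroup of index two.

We first show that spinor genera are the only restriction on the classes of the vertices of a lattice.

\begin{prop}\label{cube}
Let $\tau_1,\dots,\tau_t\in\Sigma$ be classes of inert primes, not necessarily distinct. There are inert primes $p_1<\dots<p_t$ with $\sigma_{p_i}=\tau_i$ and with the following property. Let $M_I$, for $I\subset\{1,\dots,t\}$, be any lattices in $\G$ such that
$$
\spn(M_I)=\Bigl(\prod_{i\in I}\tau_i\Bigr)\spn(M_\emptyset).
$$
Then there is a terminal lattice $T$ with $m(T)=p_1\cdots p_t$ whose vertices are, in some order, isometric to the $M_I$.
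\end{prop}

\begin{proof}
We use induction on $t$. For $t=0$ take $T=M_\emptyset$. Suppose that $p_1,\dots,p_{t-1}$ have been chosen, and let $e$ be their product. The terminal lattices $T$ with base genus $\G$ and $m(T)=e$ form one genus $\mathcal T$. For $p\mid e$, in the notation of \eqref{basis}, $T_p$ is preserved by the symmetries in $v$ and in $x+\e y$ for all units $\e$. So $\theta(O^+(T_p))=\q_p^\times$. At the other primes $T$ agrees with its vertices. Therefore
$$
\Sigma(\mathcal T)=\Sigma/\langle\tau_1,\dots,\tau_{t-1}\rangle.
$$
By Dirichlet's theorem there are infinitely many inert primes with class $\tau_t$. By \eqref{equi}, we can choose one of them, $p_t>p_{t-1}$, so large that every $T\in\mathcal T$ has a $p_t$-neighbor in every class of $\tau_t\spn(T)$.

Given the $M_I$, the induction hypothesis gives lattices $T_0,T_1\in\mathcal T$ whose vertices are isometric to the $M_I$ with $t\notin I$ and with $t\in I$, respectively. We may write $T_1=gT_0$ with $g\in O^+(V_\Af)$. Then $g$ takes the vertices of $T_0$ to those of $T_1$, so the class of $\theta(g)$ lies in $\tau_t\langle\tau_1,\dots,\tau_{t-1}\rangle$. Hence $\spn(T_1)=\tau_t\spn(T_0)$, and after applying an isometry to $T_1$ we may assume that it is a $p_t$-neighbor of $T_0$. Since $p_t$ is inert and $d\mathcal T=e^2d\G$, the lattice $T=T_0\cap T_1$ is terminal with $m(T)=ep_t$. Its vertices are those of $T_0$ together with those of $T_1$.
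\end{proof}

\begin{defn}
A \emph{square weight} on $\G$ is a real function $c$ on the classes of $\G$ such that
\begin{equation}\label{weight}
\sum_{[M]}c(M)=1\quad\text{and}\quad\sum_{[M]}c(M)r(n^2,M)=r(n^2,\G)\quad\text{for all }n\ge1.
\end{equation}
Negative values are allowed. It is \emph{dyadic} if its values lie in $\z[\frac12]$.
\end{defn}

\begin{cor}\label{realize}
Let $\Sigma'\subset\Sigma$ be generated by $t$ classes of inert primes. Let $c$ be a square weight with values in $2^{-t}\z_{\ge0}$ that gives total weight $1/|\Sigma'|$ to each spinor genus in one $\Sigma'$-orbit. Then $\G$ is the base genus of a strongly $s$-regular lattice $L$ with $t(L)=t$. In particular, this conclusion holds if $2^t\mu(M)\in\z$ for all $M\in\G$.
\end{cor}

\begin{proof}
Let $\tau_1,\dots,\tau_t$ be the generators. The map $I\mapsto\prod_{i\in I}\tau_i$ takes each value in $\Sigma'$ exactly $2^t/|\Sigma'|$ times. So we can choose the $M_I$ in Proposition~\ref{cube} in such a way that each class $[M]$ appears $2^tc(M)$ times. The resulting lattice satisfies \eqref{design}.

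For the last assertion take $c=\mu$. Each spinor genus has weight $1/|\Sigma|\in2^{-t}\z$. So $|\Sigma|$ divides $2^t$, and $\Sigma$ is generated by $t$ classes of inert primes.
\end{proof}

\begin{thm}\label{growth}
Let $b(t)$ be the largest discriminant of the base genus of a strongly $s$-regular ternary lattice $L$ with $t(L)=t$. Then $b(t)$ is finite, and
$$
4^{t+1}\le b(t)\le4^{t+o(t)}\qquad(t\to\infty).
$$
The genus of $\langle1,4^j,4^j\rangle$ occurs for every $j\ge1$.
\end{thm}

\begin{proof}
Finiteness and the upper bound follow from Proposition~\ref{basebound}(i). Let $J$ be the lattice with orthonormal basis $x_1,x_2,x_3$, and put $M=\z x_1+2^jJ\simeq\langle1,4^j,4^j\rangle$. Let $U$ be the pro-$2$ group of elements of $O(J_2)$ that are congruent to the identity modulo $2$. A vector of norm $1$ in $J_2$ has exactly one odd coordinate. So every element of $O(J_2)$ is a permutation matrix modulo $2$, and $O(J_2)=O(J)U$. Since $J$ has class number one, the compact group $U\times\prod_{p>2}O(J_p)$ acts transitively on $O(V)\backslash O(V_\Af)$. The measure $dg$ is therefore the image of its Haar measure.

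It follows that the weight of a class in $\gen(M)$ is the proportion of the lattices in the orbit $UM$ that belong to this class. The size of the orbit is a power of $2$. It is at most $4^{j-1}$, because each member is $\z v+2^jJ$ for some $v\equiv x_1\pmod{2J}$. Hence $2^t\mu$ is integral for all $t\ge2j-2$, and Corollary~\ref{realize} applies. For given $t$, the choice $j=\lfloor t/2\rfloor+1$ yields $b(t)\ge4^{2j}\ge4^{t+1}$.
\end{proof}

\begin{cor}\label{fermat}
For every Fermat prime $\ell$ a genus with $4d\G=\ell$ occurs, and for every Mersenne prime $\ell$ a genus with $4d\G=2\ell$ occurs.
\end{cor}

\begin{proof}
Under the even Clifford correspondence, take the genus belonging to the maximal orders in the definite quaternion algebra of discriminant $\ell$ in the first case, and to the Eichler orders of level $\ell$ in the algebra of discriminant $2$ in the second. These genera have the stated discriminants. By Eichler's mass formula, $\sum1/o(M)$ equals $(\ell-1)/48$ and $(\ell+1)/96$ respectively (see \cite[Chapters 22 and 25]{vo}). They represent $1$ because $4d\G$ is square free. Since $o(M)$ divides $48$ for every ternary lattice, $\mu$ is dyadic. Apply Corollary~\ref{realize}.
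\end{proof}

We now determine all genera that occur. Call $\G$ \emph{exceptional} if there is a character $\eta$ of $\Sigma$ with $\eta(\sigma_p)=\left(\frac p3\right)$ for all $p\nmid24d\G$. The two orbits of $\ker\eta$ then divide $\G$ into two \emph{halves}. If $M_3$ has a Jordan component of rank at least two, then $\theta(O^+(M_3))$ contains all units, and $\gen(M)$ is not exceptional. So an exceptional genus has $27\mid4d\G$.

\begin{thm}\label{base}
Let $\G$ be a genus representing $1$.
\begin{itemize}
\item[(i)] If $\G$ is not exceptional, it occurs if and only if it has a dyadic square weight.
\item[(ii)] If $\G$ is exceptional, it occurs if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\G$ contains one of the $207$ strongly $s$-regular lattices representing $1$;
\item[(b)] some dyadic square weight gives total weight $\frac12$ to each half;
\item[(c)] $3d\G$ is not a square in $\q$, and some dyadic square weight vanishes identically on one half.
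\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
Let $L$ be strongly $s$-regular with base genus $\G$. By Theorem~\ref{vertex}, the proportion $c(M)$ of its vertices isometric to $M$ is a dyadic square weight. Suppose that $\G$ is exceptional, and put $e=m(T(L))$. If $e=1$, then (a) holds. If a prime factor of $e$ is $2$ modulo $3$, then each half contains half of the vertices, and (b) holds. Otherwise all vertices lie in one half, and there is an inert prime congruent to $1$ modulo $3$. Then (c) holds.

For the converse, case (a) is clear. In the other cases let $c$ be the given dyadic square weight. Put $\mathcal H=\G$ and $\Sigma'=\Sigma$ in (i) and (b). In (c), let $\mathcal H$ be the half that supports $c$, and put $\Sigma'=\ker\eta$. The group $\Sigma'$ is generated by classes of inert primes. In (c) this is because the character $\left(\frac{-4d\G}{\cdot}\right)$ is nontrivial on the subgroup of residues congruent to $1$ modulo $3$. We shall modify $c$ until Corollary~\ref{realize} applies.

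First we spread $c$ evenly over the spinor genera in $\mathcal H$. For $p\nmid8d\G$, let $A_pc$ be obtained from $c$ by dividing each value $c(M)$ equally among the $p+1$ neighbors of $M$. We have $A_p\mu=\mu$, so \eqref{hecke} shows that $A_pc$ is again a square weight. Its totals on the spinor genera are those of $c$, translated by $\sigma_p$.

Let $\Sigma_0=\Sigma$ in (i) and $\Sigma_0=\ker\eta$ in (ii), and let $\tau\in\Sigma_0$. We claim that the greatest common divisor of the numbers $p+1$ with $\sigma_p=\tau$ is a power of $2$. Suppose that an odd prime $\ell$ divides all of them, and consider the homomorphism $(\z/32\ell\,d\G\,\z)^\times\to\Sigma$. By Dirichlet's theorem, its fibre over $\tau$ reduces to $-1$ modulo $\ell$. So its kernel reduces to $1$ modulo $\ell$. The kernel contains all squares, so $\ell=3$. Then $\G$ is exceptional and $\eta(\tau)=-1$, contrary to $\tau\in\Sigma_0$. This proves the claim.

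Hence there are $a_p\in\z[\frac12]$, for finitely many $p$ with $\sigma_p=\tau$, such that $\sum a_p(p+1)=1$. Then $c_\tau=\sum a_p(p+1)A_pc$ is a dyadic square weight whose totals on the spinor genera are those of $c$, translated by $\tau$. Replace $c$ by $|\Sigma_0|^{-1}\sum_{\tau\in\Sigma_0}c_\tau$. Now $c$ belongs to the affine space $\mathcal A$ of square weights that are supported on $\mathcal H$ and give the same total to every spinor genus in $\mathcal H$.

Next we make $c$ nonnegative. The space $\mathcal A$ is defined by linear equations with rational coefficients, and it contains a dyadic point. So its dyadic points are dense in it. If $\sigma_p=1$, then $A_pc\in\mathcal A$. As $p\to\infty$ through such primes, \eqref{equi} shows that $A_pc$ tends on $\mathcal H$ to a positive multiple of $\mu$. Thus $\mathcal A$ has a point that is positive on every class of $\mathcal H$, and hence a dyadic point with this property. Corollary~\ref{realize} applies to this point for all large $t$.
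\end{proof}

\begin{rmk}
The conditions of Theorem~\ref{base} can be decided in finitely many steps. Indeed, if $\sum c(M)=1$, the combination of theta series with coefficients $c(M)-\mu(M)$ is a cusp form of weight $\frac32$ and level $16d\G$ with quadratic character. Its first Shimura lift is a modular form of weight $2$ on $\Gamma_0(8d\G)$ (see \cite{ci}), and the coefficients of the lift are related to the coefficients at squares by an invertible triangular system. So it suffices to impose \eqref{weight} for $n\le\frac16[SL_2(\z):\Gamma_0(8d\G)]$. What remains is a finite linear system over $\z[\frac12]$.

For example, the genus with $4d\G=11$ has two classes, with $(o(M),r(1,M))=(8,4)$ and $(12,6)$. Here $r(1,\G)=\frac{24}5\notin\z[\frac12]$, so this genus does not occur.
\end{rmk}

\begin{rmk}
The genera in Theorem~\ref{growth} all have square discriminant. We do not know whether the discriminants of strongly $s$-regular ternary lattices fill infinitely many square classes. By Corollary~\ref{fermat}, a negative answer would imply that there are only finitely many Mersenne primes.
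\end{rmk}

\end{document}
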